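\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{assump}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}
\newtheorem{propo}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Bidder Values in Large Pay-as-Bid Auctions:\\ Minimax Rates and Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
I determine how many pay-as-bid auctions must be observed to recover the values of winning bidders. The model has $N$ symmetric bidders with unit demands and independent private values, a known supply proportional to $N$, and data from $T$ auctions. The minimax error for an inframarginal value quantile is of order $\min\{1,\sqrt{N/T}+(NT)^{-1/3}\}$. Uniformly consistent estimation of these values, and of bidder surplus, is therefore possible if and only if $T/N\to\infty$. For a beta-binomial family of random supplies, a single auction suffices if and only if the standard deviation of supply is of larger order than $N^{3/4}$.

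I also show that the logarithmic error of the resampling estimator converges weakly to a weighted Brownian bridge, even when the estimator is inconsistent. When it is consistent and $T=o(N^5)$, it attains the local asymptotic minimax bound, including the constant. An exact pivot gives simultaneous confidence intervals for bidders' values that are valid for every $N$ and $T$.
\end{abstract}

\section{Introduction}

Treasuries and central banks often sell through pay-as-bid auctions. Winners shade their bids, so measuring their surplus, or the price that a smaller issue would fetch, requires recovering values from bids. The standard tool is the resampling estimator of \citet{hm10} and \citet{kastl11}. It estimates the probability that a bid wins by redrawing rivals from the observed bids, and inserts the result into the bidder's optimality condition.

Market conditions change quickly, so researchers pool only a few auctions, each of which may have hundreds of bidders. The existing theory covers two other situations. In the first, the number of bidders $N$ is fixed and the number of auctions $T$ grows \citep{hm10,kastl11,hk12}. In the second, studied by \citet{chk13}, a single auction is observed and $N$ grows, while uncertainty about supply remains of the same order as the market. These results leave open whether many bidders can substitute for many auctions when supply is announced in advance or is only mildly uncertain. They also leave open whether another estimator could do better than resampling.

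This paper answers both questions in the symmetric model with unit demands. With known supply, the minimax error for the value of an inframarginal bidder is of order
\[
\min\big\{1,\ \sqrt{N/T}+(NT)^{-1/3}\big\}.
\]
Hence the number of auctions must outgrow the number of bidders. When the first term dominates, adding bidders makes estimation harder, although it adds observations. The same threshold governs bidder surplus. Unit demand is a special case of multi-unit demand, so the impossibility part holds in every larger model that contains this one.

The reason is that a winner's value is encoded in a very small probability. An inframarginal bidder loses with probability exponentially small in $N$, and her bid is exponentially close to the highest bid. Her shading is essentially the ratio of these two quantities. Her rank in the population can be estimated only to within $(NT)^{-1/2}$, and an error of that size changes the logarithm of the losing probability by an amount of order $\sqrt{N/T}$. I show that no estimator escapes this error, by constructing value distributions that are far apart while their equilibrium bids are nearly indistinguishable.

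To connect this result with that of \citet{chk13}, I let supply follow a beta-binomial law. Its standard deviation $s$ ranges from zero to a constant multiple of $N$. Consistent estimation is possible exactly when $T(N+s^2)^2/N^3\to\infty$. For a single auction, this condition is $s/N^{3/4}\to\infty$.

The positive results rest on an exact factorization. The estimated shading equals a local average of the true shading times a factor that depends only on uniform order statistics. From it I obtain a functional limit theorem, the efficiency of resampling, and confidence intervals that are valid in finite samples.

Several other papers are related. The estimator is a finite-difference form of the inversion of \citet{gpv00}, in the spirit of the best-response bounds of \citet{mcadams08} and the integrated-quantile approach of \citet{lw18}. Perturbing the bid distribution and inverting the first-order condition to obtain a lower bound is also due to \citet{gpv00}, who hold $N$ fixed. \citet{af21} use bid spacings and critical values simulated from uniform samples in single-unit auctions. \citet{chn14,chn16} give upper bounds for counterfactual revenue estimation in rank-based auctions, which grow with the number of bidders. \citet{bw23} study many bidders and few auctions when one unit is sold. The allocative properties of large pay-as-bid auctions are studied by \citet{swinkels99}.

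Section \ref{sec:frame} sets out the model, and Section \ref{sec:est} derives the estimator and its factorization. Section \ref{sec:asym} contains the limit theorem and the confidence intervals. Section \ref{sec:minimax} gives the minimax rate and the efficiency bound. Section \ref{sec:multi} discusses multi-unit demand, and Section \ref{sec:con} concludes. The results of the main text are proved in the Appendix, and the auxiliary lemmas in the Supplementary Material.

\paragraph{Notation.}
I write $a\wedge b=\min\{a,b\}$, and $a\asymp b$ when $a/b$ is bounded away from zero and infinity. The space of bounded functions on $I$, with the sup-norm $\|\cdot\|_\infty$, is $\ell^\infty(I)$. Weak convergence is denoted by $\leadsto$, and $\mathbb B$ is a standard Brownian bridge. A subscript $(i)$ marks the $i$th smallest element of a sample.

\section{Framework}\label{sec:frame}

\subsection{Auction model, supply and bid shading}

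A seller offers $K\in\{1,\dots,N-1\}$ identical units to $N$ risk-neutral bidders, each of whom wants one unit. The $K$ highest bids win, and each winner pays her bid. Values are independent and distributed as $v(U)$, where $U$ is uniform on $[0,1]$ and the quantile function $v$ is continuous and strictly increasing. Supply may be random. In that case it is independent of the values, and bidders know only its distribution.

Let $Q$ be the $K$th highest of $N-1$ independent uniform variables. Denote its c.d.f.\ by $H$ and its density by $h$. When everyone uses the same increasing strategy, a bidder at quantile $q$ wins with probability $H(q)$. I consider the symmetric equilibrium in which she bids
\begin{equation}\label{eq:bid}
b(q):=\frac{1}{H(q)}\int_0^q v\,dH .
\end{equation}
This is an equilibrium because imitating quantile $x$ yields $\int_0^x[v(q)-v(t)]\,dH(t)$, which is largest at $x=q$. Her shading and the ex ante surplus per bidder are
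\[
m(q):=v(q)-b(q),\qquad S(v):=\int_0^1 m(q)H(q)\,dq .
\]

To vary the uncertainty about supply, fix integers $1\le L<M\le N$ and let
\begin{equation}\label{eq:supply}
K-L\mid P\ \sim\ \mathrm{Binomial}(N-M,P),\qquad P\sim\mathrm{Beta}(L,M-L).
\end{equation}
The case $M=N$ is a known supply $K=L$. Smaller values of $M$ mean more uncertainty.

\begin{lemma}\label{lem:beta}
Under (\ref{eq:supply}), $Q\sim\mathrm{Beta}(M-L,L)$. Moreover, $\E K=NL/M$ and
\[
s^2:=\mathrm{var}(K)=\frac LM\Big(1-\frac LM\Big)\frac{N(N-M)}{M+1}.
\]
\end{lemma}

\subsection{Data and parameter space}

The econometrician knows $N$ and the distribution of supply. She observes all $n:=NT$ bids from $T$ independent auctions. She may also observe the realized supplies, which carry no information about $v$.

\begin{assump}\label{as:dgp}
Fix $\kappa\in(0,1)$ and $0<\lambda<1<\Lambda$.
\begin{enumerate}
\item Supply follows (\ref{eq:supply}) with $|L-\kappa M|\le1$.
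\item The function $v$ belongs to the class $\cV$ of continuously differentiable maps $[0,1]\to[0,1]$ with $\lambda\le v'\le\Lambda$.
\item Bids are generated by (\ref{eq:bid}).
\end{enumerate}
\end{assump}

The second condition says that the density of values is bounded above and below on its support. The market clears near the quantile $q^*:=1-\kappa$. My interest is in the inframarginal quantiles, so I fix an interval
\[
I=[q_0,q_1]\subset(q^*,1),\qquad q_0<q_1,
\]
and a number $\eta>0$ such that $J:=[q_0-3\eta,q_1+3\eta]\subset(q^*,1)$. For $q\in I$, $v(q)$ is also the large-market clearing price when supply per bidder is cut to $1-q$.

The results depend on the design through the index
\begin{equation}\label{eq:sigma}
\sigma:=\frac{M}{\sqrt n}.
\end{equation}
With known supply, $\sigma=\sqrt{N/T}$. In general, Lemma \ref{lem:beta} gives $M\asymp N^2/(N+s^2)$, so that
\begin{equation}\label{eq:sigmas}
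\sigma^2\asymp\frac{N^3}{T(N+s^2)^2}.
\end{equation}

\section{The resampling estimator: computational aspects}\label{sec:est}

Let $B_{(1)}<\dots<B_{(n)}$ be the pooled bids. Then $B_{(i)}=b(U_{(i)})$, where the $U_{(i)}$ are the order statistics of $n$ independent uniforms, and the value behind this bid is $V_{(i)}=v(U_{(i)})$.

Suppose that $B_{(i)}$ faces $N-1$ rivals drawn with replacement from the pooled bids, with ties broken in its favor. It wins with probability exactly $H(i/n)$, so the resampling step needs no simulation. Optimality equates a bidder's value with the slope of her expected payment as a function of her winning probability. For an integer window $w\ge1$, the estimated slope between the ranks $i$ and $j=i+w\le n$ is
\[
\frac{B_{(j)}H(j/n)-B_{(i)}H(i/n)}{H(j/n)-H(i/n)}=B_{(i)}+\hat m_i,
\]
where
\[
\hat m_i:=\frac{B_{(i+w)}-B_{(i)}}{D(i/n,(i+w)/n)},\qquad D(x,y):=1-\frac{H(x)}{H(y)}.
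\]
With $i=\lceil nq\rceil$, I set $\hat m(q):=\hat m_i$ and $\hat v(q):=B_{(i)}+\hat m(q)$. Computing these estimators takes one sort and evaluations of a beta c.d.f.

For $x<y$, let $\bar v(x,y):=\int_x^y v\,dH/[H(y)-H(x)]$, which lies between $v(x)$ and $v(y)$.

\begin{lemma}\label{lem:factor}
For every supply distribution and every continuous and strictly increasing $v$,
\[
\hat m_i=\big[\bar v(U_{(i)},U_{(i+w)})-B_{(i)}\big]R_i,\qquad\text{where}\quad
R_i:=\frac{D(U_{(i)},U_{(i+w)})}{D(i/n,(i+w)/n)}.
\]
\end{lemma}

The joint distribution of the factors $R_i$ does not depend on $v$. It is therefore known to the econometrician.

\section{Asymptotics and inference}\label{sec:asym}

Limits are taken along sequences of designs $(N,M,L,T)$, with $\kappa$, $\lambda$, $\Lambda$, $I$ and $\eta$ fixed. The function $v\in\cV$ may change along the sequence.

\subsection{Weak convergence}

Define
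\[
\psi(q):=\frac{q-q^*}{q(1-q)}.
\]

\begin{assump}\label{as:w}
We have $M\to\infty$, $w\le\eta n$, $(\log n)/w=o(1\wedge\sigma^2)$, and $(w/n)\wedge(1/M)=o(\sigma)$.
\end{assump}

This assumption places no upper bound on $\sigma$, and it allows $T=1$. When $M\to\infty$, the window $w=\lceil n^{2/3}\rceil$ satisfies it if $n\log^3n=o(M^6)$. The wide window $w=\lfloor\eta n\rfloor$ satisfies it if $n=o(M^4)$, which with known supply means $T=o(N^3)$. In that range, the window need not shrink relative to the sample.

\begin{theorem}\label{thm:limit}
Under Assumptions \ref{as:dgp} and \ref{as:w},
\[
\frac1\sigma\log\frac{\hat m}{m}\ \leadsto\ \psi\,\mathbb B\quad\text{in }\ell^\infty(I).
\]
\end{theorem}

The true shading is bounded away from zero on $I$, and $B_{(\lceil nq\rceil)}-b(q)\to0$ in probability. The theorem thus distinguishes three regimes.
\begin{enumerate}
\item If $\sigma\to0$, then $\hat v$ is uniformly consistent on $I$, at rate $\sigma$.
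\item If $\sigma\to\sigma_0\in(0,\infty)$, then $\hat m/m$ converges weakly to the lognormal process $\exp(\sigma_0\psi\mathbb B)$.
\item If $\sigma\to\infty$, then $\hat m(q)$ is either arbitrarily close to zero or arbitrarily large, each with limiting probability $1/2$.
\end{enumerate}

The magnitudes are substantial. Take a known supply, $\kappa=1/2$, and the median winner $q=3/4$. The limit law gives $\log(\hat m/m)$ a standard deviation of $\sqrt{N/(3T)}$. Under this approximation, the estimated shading is within the following factor of the truth with probability $0.95$.
\begin{center}
\begin{tabular}{l|cccc}
$T/N$ & $1/10$ & $1$ & $10$ & $100$\\ \hline
Factor & $36$ & $3.1$ & $1.43$ & $1.12$
\end{tabular}
\end{center}

\subsection{Inference on the values}

Lemma \ref{lem:factor} permits inference without any approximation. Let $i_0=\lceil nq_0\rceil$ and $i_1=\lceil nq_1\rceil$, and suppose that $w<i_0$ and $i_1+w\le n$. For $\alpha\in(0,1)$, let $z_\alpha$ be the $(1-\alpha)$-quantile of
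\[
\max_{i_0-w\le i\le i_1}|\log R_i| .
\]
It can be computed to any accuracy by simulating uniform samples. For the bidder of rank $i$, define
\[
\mathrm{CI}_i:=\big[\,B_{(i-w)}+e^{-z_\alpha}\hat m_{i-w},\ \ B_{(i)}+e^{z_\alpha}\hat m_i\,\big].
\]

\begin{propo}\label{prop:ci}
The following statements hold.
\begin{enumerate}
\item For all $N$ and $T$, every supply distribution, and every continuous and strictly increasing $v$,
\[
\Prob\{V_{(i)}\in\mathrm{CI}_i\text{ for all }i_0\le i\le i_1\}\ge1-\alpha .
\]
\item Under Assumptions \ref{as:dgp} and \ref{as:w}, if $w=o(n)$, then $z_\alpha/\sigma$ converges to the $(1-\alpha)$-quantile of $\sup_I|\psi\mathbb B|$.
\end{enumerate}
\end{propo}

The intervals remain valid when $\hat v$ is inconsistent. Their width then reflects the lack of information in the data.

\section{Minimax rates and efficiency}\label{sec:minimax}

Theorem \ref{thm:limit} concerns one estimator. This section shows that its error cannot be avoided.

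Take $w=\lceil n^{2/3}\rceil$ and define the truncated estimators
\[
\tilde m(q):=\hat m(q)\wedge1,\qquad
\tilde v(q):=B_{(\lceil nq\rceil)}+\tilde m(q),\qquad
\tilde S:=\int_{q^*}^1\tilde m(q)H(q)\,dq ,
\]
with $\tilde m(q):=0$ when $\lceil nq\rceil+w>n$. Below, infima are over all estimators, that is, all measurable functions of the data. The next theorem is the main result of the paper.

\begin{theorem}\label{thm:minimax}
Suppose that Assumption \ref{as:dgp} holds. There are positive constants $c$, $C$ and $M_0$, depending only on $(\kappa,\lambda,\Lambda,I,\eta)$, such that the following statements hold for all $N\ge M\ge M_0$ and all $T\ge1$.
\begin{enumerate}
\item With $\rho:=1\wedge(\sigma+n^{-1/3})$, for every $q\in I$,
\[
c\rho\ \le\ \inf_{\check v}\,\sup_{v\in\cV}\E|\check v-v(q)|\ \le\ \sup_{v\in\cV}\E|\tilde v(q)-v(q)|\ \le\ C\rho .
\]
\item For bidder surplus,
\[
\inf_{\check S}\,\sup_{v\in\cV}\E|\check S-S(v)|\ \ge\ c\,(1\wedge\sigma).
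\]
\end{enumerate}
Moreover, $\sup_{v\in\cV}\E|\tilde S-S(v)|\to0$ whenever $M\to\infty$ and $\sigma\to0$.
\end{theorem}

Three consequences follow. First, when $M\to\infty$, inframarginal values and bidder surplus admit uniformly consistent estimators if and only if $\sigma\to0$. With known supply, this is the condition $T/N\to\infty$. The usual nonparametric term $n^{-1/3}$ dominates only when $T$ exceeds $N^5$.

Second, by (\ref{eq:sigmas}), a bounded number of auctions suffices if and only if $s/N^{3/4}\to\infty$. A fixed $M$ gives $s\asymp N$, the kind of uncertainty in \citet{chk13}, and the rate for values is then $n^{-1/3}$. The exponent $3/4$ refers to the family (\ref{eq:supply}). Other families may have other thresholds, since the tails of supply matter.

Third, the lower bounds are not due to irregular distributions. The term $\sigma$ is obtained by comparing uniform values with a smooth alternative. The bounds also survive any rounding of the recorded bids, which can only discard information.

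When consistent estimation is possible, the constant can be determined as well. Define
\[
\Omega(v,q):=[v(q)-v(q^*)]^2\,\frac{(q-q^*)^2}{q(1-q)}.
\]
Call $v_0\in\cV$ \emph{interior} if $\lambda<\min v_0'\le\max v_0'<\Lambda$, and let $\cV_\epsilon:=\{v\in\cV:\|v-v_0\|_\infty\le\epsilon\}$.

\begin{theorem}\label{thm:eff}
Suppose that Assumption \ref{as:dgp} holds, $M\to\infty$ and $\sigma\to0$. Let $v_0$ be interior and $q\in I$.
\begin{enumerate}
\item For every $\epsilon>0$,
\[
\liminf\ \inf_{\check v}\,\sup_{v\in\cV_\epsilon}\sigma^{-2}\,\E[\check v-v(q)]^2\ \ge\ \Omega(v_0,q).
\]
\item If also $n=o(M^6)$, then
\[
\lim_{\epsilon\downarrow0}\ \limsup\ \sup_{v\in\cV_\epsilon}\sigma^{-2}\,\E[\tilde v(q)-v(q)]^2\ \le\ \Omega(v_0,q).
\]
\end{enumerate}
\end{theorem}

With known supply, truncated resampling is thus locally asymptotically minimax whenever $T/N\to\infty$ and $T=o(N^5)$.

\section{Multi-unit demand}\label{sec:multi}

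The lower bounds of Theorem \ref{thm:minimax} apply to any model of multi-unit demand that contains the one above, with the same equilibrium. I do not obtain a sharp rate for such larger models. The next result shows, however, that the order $\sqrt{N/T}$ still bounds the relative error of resampled probabilities.

Suppose that bidders submit i.i.d.\ demand schedules of any form, independent of supply. Fix finitely many prices, and let $Y$ be the vector of quantities that a bidder demands at those prices. Let $\hat\Prob$ denote probability when the $N-1$ rivals are drawn with replacement from the $n$ observed schedules.

\begin{propo}\label{prop:multi}
Suppose that $Y$ takes $A$ values, each with probability at least $p>0$, and let $0<t\le np/12$. With probability at least $1-2Ae^{-t}$,
\[
\Big|\log\frac{\hat\Prob(E)}{\Prob(E)}\Big|\le\sqrt{\frac{12\,tN}{p\,T}}
\]
simultaneously for all events $E$ of positive probability that are determined by supply and by the rivals' vectors $Y$.
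\end{propo}

Finite-difference shading formulas multiply a price increment by a ratio of two such probabilities. As long as $p$ stays bounded away from zero, the condition $T/N\to\infty$ therefore makes their relative error vanish, however rare the events are.

\section{Concluding remarks}\label{sec:con}

In large pay-as-bid auctions with known supply, more bidders do not make up for few auctions. The values and surplus of winners can be estimated consistently only when the number of auctions outgrows the number of bidders. Resampling attains the best possible rate for values, and the proposed intervals are valid on both sides of the threshold.

Two extensions remain open. One is the exact rate under multi-unit demand or a binding price grid, where the equilibrium has no closed form. The other is a characterization of the supply distributions, beyond the beta-binomial family, under which one auction suffices.

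\appendix
\section*{Appendix: Proofs}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

Throughout, $c$, $C$ and $M_0$ are positive constants that depend only on $(\kappa,\lambda,\Lambda,I,\eta)$ unless stated otherwise. Their values may change from line to line. Since $n\ge M$, taking $M_0$ large also makes $n$ large. Write
\[
\ell:=\log h,\qquad r:=h/H .
\]
Differentiating (\ref{eq:bid}) gives $b'=mr$.

Define also
\[
\epsilon_n:=n^{-1/2}+\max_k|U_{(k)}-k/n|,\qquad \mathcal E:=\Big\{\max_k|U_{(k)}-k/n|\le\eta\Big\}.
\]
The Dvoretzky--Kiefer--Wolfowitz inequality \citep{massart90} implies $\Prob\{\max_k|U_{(k)}-k/n|>t\}\le2e^{-2nt^2}$. Hence
\begin{equation}\label{eq:dkw}
\E\epsilon_n^4\le Cn^{-2},\qquad \Prob(\mathcal E^c)\le C/n .
\end{equation}

\subsection*{A.1\quad Auxiliary lemmas}

Assumption \ref{as:dgp} is maintained in this subsection. The first lemma collects properties of the equilibrium.

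\begin{alemma}\label{al:basic}
The following statements hold.
\begin{enumerate}
\item On a compact interval $J'\subset(0,1)$, $|(\log r)'|+|(\log r)''|\le CM$, where $C$ depends only on $J'$.
\item On $(0,1)$, we have $0<m\le1$, $0<b'\le\Lambda$ and $|m'|\le\Lambda$.
\item For $M\ge M_0$, on $J$,
\[
|\ell'+M\psi|\le C,\quad \ell'\le-cM,\quad|\ell''|\le CM,\quad H\ge\tfrac12,\quad r\le C,
\]
\[
m\ge c,\qquad |m-[v-v(q^*)]|\le CM^{-1/2}.
\]
\end{enumerate}
\end{alemma}

The next two lemmas expand the estimator.

\begin{alemma}\label{al:ratio}
Let $M\ge M_0$, and let $x<y$ and $x'<y'$ be points of $J$. Then
\[
\Big|\log\frac{D(x,y)}{D(x',y')}+M\psi(x')(x-x')\Big|
\le\Big|\log\frac{y-x}{y'-x'}\Big|+C\big\{M(x-x')^2+|x-x'|+|y-y'|\big\},
\]
and $0\le\bar v(x,y)-v(x)\le C\,[(y-x)\wedge M^{-1}]$.
\end{alemma}

\begin{alemma}\label{al:expand}
Let $M\ge M_0$ and $w\le\eta n$. For $q\in I':=[q_0-\eta,q_1]$, put $i=\lceil nq\rceil$, $\Delta_i:=U_{(i+w)}-U_{(i)}$, and
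\[
Z_0(q):=-M\psi(q)(U_{(i)}-q),\qquad
\xi(q):=\Big|\log\frac{n\Delta_i}{w}\Big|+C\big\{M\epsilon_n^2+\epsilon_n+\Delta_i\wedge M^{-1}\big\}.
\]
\begin{enumerate}
\item On $\mathcal E$, both $|\log R_i-Z_0(q)|$ and $|\log[\hat m(q)/m(q)]-Z_0(q)|$ are at most $\xi(q)$.
\item $\E\,\xi(q)^2\le C\{1/w+M^2/n^2+w^2/n^2\}$.
\item Under Assumption \ref{as:w}, $\sup_{I'}\xi=o_p(\sigma)$.
\end{enumerate}
\end{alemma}

The last lemma constructs the alternatives used in the lower bounds. For a smooth function $\delta$, let $\|\delta\|_*:=M\|\delta\|_\infty+M\|\delta'\|_\infty+\|\delta''\|_\infty$.

\begin{alemma}\label{al:perturb}
Let $v$ be interior, with bid function $b$ and shading $m$, and let $J'\subset(0,1)$ be a compact interval. There are constants $c_0,C>0$, depending on $(v,J',\lambda,\Lambda)$ but not on the design, with the following property. Let $\delta$ be smooth and supported in $J'$, with $\|\delta\|_*\le c_0$. Define
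\[
\tau(x):=x+\delta(x),\qquad \Theta:=\log\frac{(r\circ\tau)\,\tau'}{r},\qquad
m_\delta:=(m\circ\tau)\,e^{\Theta},\qquad v_\delta:=b\circ\tau+m_\delta .
\]
Then:
\begin{enumerate}
\item $v_\delta\in\cV$ and $\|\Theta\|_\infty+\|v_\delta-v\|_\infty\le C\|\delta\|_*$.
\item The bid function of $v_\delta$ is $b\circ\tau$, and its shading is $m_\delta$.
\item The Kullback--Leibler divergence of the law of the data under $v_\delta$ from the law under $v$ is at most $n\int_0^1\delta'^2$.
\end{enumerate}
\end{alemma}

\subsection*{A.2\quad Proofs of the results in the main text}

\subsubsection*{Proof of Lemma \ref{lem:beta}}
Among $N-1$ independent uniforms, let $Q'$ be the $L$th highest of the first $M-1$. Then $Q'\sim\mathrm{Beta}(M-L,L)$. Let $K'$ be the rank of $Q'$, counted from the top, among all $N-1$ variables. Given $Q'$, the variable $K'-L$ is $\mathrm{Binomial}(N-M,1-Q')$, so $K'$ has the law (\ref{eq:supply}).

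Now $K'$ is a function of the ranks of the sample, which are independent of its order statistics. Hence $Q'$ is the $K'$th highest order statistic for an independent index $K'$, and so it has the law of $Q$. The moments are those of the beta-binomial distribution. \qed

\subsubsection*{Proof of Lemma \ref{lem:factor}}
By (\ref{eq:bid}), $b(y)H(y)-b(x)H(x)=\bar v(x,y)[H(y)-H(x)]$. Subtract $b(x)[H(y)-H(x)]$ from both sides and divide by $H(y)$. This gives
\[
b(y)-b(x)=[\bar v(x,y)-b(x)]\,D(x,y).
\]
Take $x=U_{(i)}$ and $y=U_{(i+w)}$. \qed

\subsubsection*{Proof of Theorem \ref{thm:limit}}
The uniform quantile process $\sqrt n\,(U_{(\lceil n\cdot\rceil)}-\cdot)$ converges weakly to $\mathbb B$ in $\ell^\infty(I')$ \citep[Chapter 3]{sw86}. Since $-\mathbb B$ has the same law as $\mathbb B$,
\begin{equation}\label{eq:Z0}
Z_0/\sigma\leadsto\psi\mathbb B\quad\text{in }\ell^\infty(I').
\end{equation}
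By (\ref{eq:dkw}) and parts 1 and 3 of Lemma \ref{al:expand}, $\sup_I|\log(\hat m/m)-Z_0|=o_p(\sigma)$. The result follows. \qed

\subsubsection*{Proof of Proposition \ref{prop:ci}}
\paragraph{1.} Monotonicity of $v$ gives $\bar v(U_{(i-w)},U_{(i)})\le V_{(i)}\le\bar v(U_{(i)},U_{(i+w)})$. By Lemma \ref{lem:factor}, this reads
\[
B_{(i-w)}+\hat m_{i-w}/R_{i-w}\ \le\ V_{(i)}\ \le\ B_{(i)}+\hat m_i/R_i .
\]
With probability at least $1-\alpha$, all these factors $R$ lie in $[e^{-z_\alpha},e^{z_\alpha}]$.

\paragraph{2.} The maximum that defines $z_\alpha$ is the supremum of $|\log R_{\lceil nq\rceil}|$ over $q\in[q_0-w/n,q_1]$. By Lemma \ref{al:expand}, (\ref{eq:Z0}), continuity of $\mathbb B$ and $w=o(n)$, this maximum divided by $\sigma$ converges weakly to $\sup_I|\psi\mathbb B|$.

The c.d.f.\ of the limit is log-concave, because Gaussian measures are \citep{borell74}. It vanishes at zero and lies strictly between $0$ and $1$ on $(0,\infty)$. It is therefore continuous and strictly increasing on $(0,\infty)$, so the quantiles converge. \qed

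\subsubsection*{Proof of Theorem \ref{thm:minimax}}
\paragraph{Upper bounds.}
For $M_0$ large, $w=\lceil n^{2/3}\rceil\le\eta n$. Let $q\in I$ and $Z:=\log[\hat m(q)/m(q)]$. Since $m(q)$ and $\tilde m(q)$ lie in $(0,1]$,
\begin{equation}\label{eq:clip}
|\tilde m(q)-m(q)|\le|Z|\wedge m(q)|e^Z-1| .
\end{equation}
We have $\E|Z_0(q)|\le C\sigma$. Parts 1 and 2 of Lemma \ref{al:expand} and (\ref{eq:dkw}) then give
\begin{equation}\label{eq:mrisk}
\E|\tilde m(q)-m(q)|\le\E|Z_0(q)|+\E\xi(q)+\Prob(\mathcal E^c)\le C(\sigma+n^{-1/3}).
\end{equation}
In addition, $|B_{(\lceil nq\rceil)}-b(q)|\le\Lambda\epsilon_n$ by Lemma \ref{al:basic}.2, and $|\tilde v(q)-v(q)|\le2$. This proves the upper bound in part 1.

For surplus, fix a small $a>0$ and apply (\ref{eq:mrisk}) to the interval $[q^*+a,1-a]$. For all large $M$,
\[
\sup_{v\in\cV}\E|\tilde S-S(v)|\le\int_0^{q^*}H(q)\,dq+2a+C_a(\sigma+n^{-1/3}),
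\]
where $C_a$ depends on $a$. The integral equals $\E(q^*-Q)_+=O(M^{-1/2})$. Letting $M\to\infty$ and $\sigma\to0$, and then $a\downarrow0$, proves the last claim of the theorem.

\paragraph{Lower bounds.}
I use Le Cam's two-point bound \citep[Chapter 2]{tsy09}. If two laws have Kullback--Leibler divergence at most $1/2$, Pinsker's inequality puts their total variation distance at most $1/2$. If the parameter values under these laws differ by $d$, every estimator then has mean absolute error at least $d/4$ under one of them.

Take $v(x)=x$, which is interior, and apply Lemma \ref{al:perturb} with $J'=J$.

\emph{Step 1: the term $1\wedge\sigma$.}
Let $\phi$ be smooth and supported in $J$, with $0\le\phi\le1$ and $\phi=1$ on $I$. Put
\[
\delta=-a\phi/M,\qquad a=c_1(1\wedge\sigma).
\]
Then $\|\delta\|_*\le Cc_1$ and $n\int\delta'^2\le Cc_1^2$. Choose $c_1$ small enough that Lemma \ref{al:perturb} applies and the divergence is at most $1/2$.

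On $J$, Lemma \ref{al:basic}.3 gives $-(\log r)'=r-\ell'\ge cM$. Since $\tau(x)=x-a\phi(x)/M$ lies in $J$ for $x\in J$,
\[
\Theta(x)=-\int_{\tau(x)}^x(\log r)'+\log\tau'(x)\ \ge\ ca\phi(x)-Ca/M .
\]
Now use $e^\Theta-1\ge\Theta$, the bounds $c\le m\le1$ on $J$, and the Lipschitz continuity of $m$ and $b$. On $J$,
\[
m_\delta-m\ge ca\phi-Ca/M,\qquad v_\delta-v\ge ca\phi-Ca/M .
\]
Both differences vanish outside $J$, and $1/2\le H\le1$ on $J$. Hence, for $M\ge M_0$,
\[
v_\delta(q)-v(q)\ge ca\quad(q\in I),\qquad S(v_\delta)-S(v)\ge ca .
\]
This proves part 2, and the lower bound $c(1\wedge\sigma)$ in part 1.

\emph{Step 2: the term $n^{-1/3}$.}
By Step 1, it suffices to consider $\sigma<n^{-1/3}$, that is, $M<n^{1/6}$. Let $\varphi$ be smooth and supported in $[-1,1]$, with $\varphi(0)=0$ and $\varphi'(0)=1$. Put
\[
\omega=\eta n^{-1/3},\qquad \delta(x)=c_1\omega^2\varphi\big((x-q)/\omega\big).
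\]
Since $M\omega\le1$, we have $\|\delta\|_*\le Cc_1$. Also $n\int\delta'^2\le Cc_1^2n\omega^3\le Cc_1^2$. Choose $c_1$ small as before.

At the point $q$, we have $\tau(q)=q$ and $e^{\Theta(q)}=1+c_1\omega$. Therefore
\[
v_\delta(q)-v(q)=c_1\omega\,m(q)\ge cn^{-1/3},
\]
which completes the proof. \qed

\subsubsection*{Proof of Theorem \ref{thm:eff}}
\paragraph{1.}
Let $\phi\not\equiv0$ be smooth with compact support in $(0,1)$, and fix $A>0$. For $|\theta|\le A$, apply Lemma \ref{al:perturb} to $v_0$ with $\delta=\theta\phi/\sqrt n$. Write $\tau_\theta$ for the resulting map, and $g(\theta)$ for the value of $v_\delta$ at $q$. Since $\|\delta\|_*=O(\sigma)\to0$, all these alternatives eventually belong to $\cV_\epsilon$. The remainders below are uniform in $|\theta|\le A$.

Applying the inverse of the bid function of $v_0$ turns the bids into $n$ independent copies of $\tau_\theta(U)$. Their density $p_\theta$ is smooth and positive, and it satisfies
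\[
\log p_\theta(\tau_\theta(u))=-\log\tau_\theta'(u).
\]
Differentiating in $u$ shows that the derivative of $\log p_\theta$ in its argument is $O(n^{-1/2})$. Differentiating in $\theta$ then shows that the score at $\tau_\theta(u)$ is $-\phi'(u)/\sqrt n+O(1/n)$. The Fisher information of the sample is thus
\[
\mathcal I(\theta)=\int_0^1\phi'^2+o(1).
\]

Next, $g(\theta)=b(\tau_\theta(q))+m(\tau_\theta(q))e^{\Theta(q)}$. By Lemma \ref{al:basic}.3, $(\log r)'=-M\psi+O(1)$ on $J$. Hence
\[
\partial_\theta\Theta(q)=\frac1{\sqrt n}\Big[(\log r)'(\tau_\theta(q))\,\phi(q)+\frac{\phi'(q)}{\tau_\theta'(q)}\Big]
=-\sigma\,[\psi(q)\phi(q)+o(1)] .
\]
The other terms of $g'(\theta)$ are $O(n^{-1/2})=o(\sigma)$, and $\Theta(q)\to0$. Using the approximation of $m$ in Lemma \ref{al:basic}.3,
\[
g'(\theta)=-\sigma\big\{[v_0(q)-v_0(q^*)]\,\psi(q)\phi(q)+o(1)\big\}.
\]

Let $\mu$ be the prior on $[-A,A]$ with density $A^{-1}\cos^2(\pi\theta/2A)$, whose Fisher information is $\pi^2/A^2$. The van Trees inequality \citep{gl95} states that every estimator satisfies
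\[
\int\E_\theta[\check v-g(\theta)]^2\,d\mu\ \ge\ \frac{\big(\int g'\,d\mu\big)^2}{\int\mathcal I\,d\mu+\pi^2/A^2}.
\]
The limit inferior in the theorem is therefore at least
\[
[v_0(q)-v_0(q^*)]^2\,\psi(q)^2\,\frac{\phi(q)^2}{\int\phi'^2+\pi^2/A^2}.
\]
Let $A\to\infty$. Then let $\phi$ tend, in the Sobolev space $H_0^1(0,1)$, to the tent function $x\mapsto x\wedge q-xq$. For that function, $\phi(q)^2/\int\phi'^2=q(1-q)$. The bound becomes $\Omega(v_0,q)$.

\paragraph{2.}
All bounds in this part are uniform in $v\in\cV$. Write $Z_0$ and $\xi$ for their values at $q$. Since $n=o(M^6)$ and $w=\lceil n^{2/3}\rceil$, Lemma \ref{al:expand}.2 gives $\E\xi^2=o(\sigma^2)$. The beta distribution of $U_{(i)}$ gives
\[
\E Z_0^2=\sigma^2[\psi(q)^2q(1-q)+o(1)],\qquad \E Z_0^4=O(\sigma^4).
\]

Fix $a>0$. On $\mathcal E$, Lemma \ref{al:expand}.1 implies
\[
Z^2\mathbf 1\{|Z|>a\}\le4Z_0^2\,\mathbf 1\{|Z_0|>a/2\}+4\xi^2 ,
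\]
and the right-hand side has expectation $o(\sigma^2)$. When $|Z|\le a$, (\ref{eq:clip}) gives $|\tilde m(q)-m(q)|\le e^am(q)|Z|$. When $|Z|>a$, it gives the bound $|Z|$. Finally, $\Prob(\mathcal E^c)$ and $\E[B_{(\lceil nq\rceil)}-b(q)]^2$ are $O(1/n)=o(\sigma^2)$.

Combining these facts with Lemma \ref{al:basic}.3,
\[
\sigma^{-2}\,\E[\tilde v(q)-v(q)]^2\le e^{2a}\,\Omega(v,q)+o(1).
\]
The claim follows because $a$ is arbitrary and $\Omega(\cdot,q)$ is continuous in the sup-norm. \qed

\subsubsection*{Proof of Proposition \ref{prop:multi}}
Let $p_y$ and $\hat p_y$ be the probability and the sample frequency of $\{Y=y\}$, and put $a=\sqrt{3t/(np)}\le1/2$. The multiplicative Chernoff bound gives $\Prob\{|\hat p_y/p_y-1|>a\}\le2e^{-t}$ for each $y$. With probability at least $1-2Ae^{-t}$, we therefore have $|\log(\hat p_y/p_y)|\le2a$ for all $y$.

The probability $\Prob(E)$ is a homogeneous polynomial of degree $N-1$ in the $p_y$, with nonnegative coefficients. The probability $\hat\Prob(E)$ is the same polynomial in the $\hat p_y$. Hence $|\log[\hat\Prob(E)/\Prob(E)]|\le2Na$, which is the stated bound. \qed

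\section*{Supplementary Material: Proofs of Auxiliary Lemmas}

\subsubsection*{Proof of Lemma \ref{al:basic}}
By Lemma \ref{lem:beta},
\[
\ell'(q)=\frac{M-L-1}{q}-\frac{L-1}{1-q}.
\]
Thus $h$ is log-concave, and so is its c.d.f.\ $H$ \citep{bb05}. In particular, $r'=(\log H)''\le0$.

\paragraph{1.}
Up to a constant factor,
\[
H(q)=q^{M-L}\int_0^1t^{M-L-1}(1-qt)^{L-1}\,dt .
\]
The integral is nonincreasing in $q$, so $0<r\le M/q$. The second derivative of the logarithm of the integral is a weighted mean of $-(L-1)t^2/(1-qt)^2$ plus a variance. It is therefore at least $-M/(1-q)^2$. This gives
\[
-M/q^2-M/(1-q)^2\le r'\le0 .
\]
The claim follows from $(\log r)'=\ell'-r$ and $(\log r)''=\ell''-r'$.

\paragraph{2.}
Integration by parts gives $m(q)=H(q)^{-1}\int_0^qv'(t)H(t)\,dt>0$, and $m\le v\le1$. Log-concavity gives $H(t)\le H(q)e^{-r(q)(q-t)}$, so that $m\le\Lambda/r$. Hence $b'=mr\in(0,\Lambda]$, and $|m'|=|v'-b'|\le\Lambda$.

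\paragraph{3.}
We have $\psi(q)=\kappa/(1-q)-(1-\kappa)/q$ and $|L-\kappa M|\le1$. The three bounds on $\ell$ follow, because $\psi$ is bounded away from zero on $J$.

The variable $Q$ has mean $q^*+O(1/M)$ and variance at most $1/M$. Let $q_2$ be the midpoint between $q^*$ and $\min J$. Chebyshev's inequality gives $1-H(q_2)\le C/M$. For large $M$, the density $h$ decreases on $[q_2,1)$. On $J$, we thus have $H\ge1/2$ and $h(q)\le[1-H(q_2)]/(q-q_2)\le C$, so that $r\le C$.

Finally, $b(q)=\E[v(Q)\mid Q\le q]$. For $q\in J$, this yields
\[
m(q)\ge\lambda\big(q-\E[Q\mid Q\le q]\big)\ge\lambda(q-\E Q)\ge c
\]
and $|b(q)-v(q^*)|\le2\Lambda\,\E|Q-q^*|\le CM^{-1/2}$. \qed

\subsubsection*{Proof of Lemma \ref{al:ratio}}
Write
\[
D(x,y)=\frac{h(x)\,G(x,y-x)}{H(y)},\qquad G(x,d):=\int_0^de^{\ell(x+t)-\ell(x)}\,dt .
\]
By Lemma \ref{al:basic}.3 and Taylor's formula,
\[
|\ell(x)-\ell(x')+M\psi(x')(x-x')|\le C\{M(x-x')^2+|x-x'|\},\qquad
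\Big|\log\frac{H(y)}{H(y')}\Big|\le C|y-y'| .
\]
It remains to compare the two values of $G$.

For $[x,x+d]\subset J$, let $\nu$ be the probability measure on $[0,d]$ with density proportional to $h(x+t)$. Since $\ell'\le-cM$, the ratio of this density to $e^{-cMt}$ is nonincreasing on $[0,\infty)$. Hence $\nu$ is stochastically smaller than the exponential law with rate $cM$, and its mean is at most $d\wedge(cM)^{-1}$. This proves the bound on $\bar v(x,y)-v(x)=\int[v(x+t)-v(x)]\,d\nu(t)$. It also gives
\[
|\partial_x\log G(x,d)|=\Big|\int[\ell'(x+t)-\ell'(x)]\,d\nu(t)\Big|\le CM\cdot(cM)^{-1}\le C .
\]

Because $h$ decreases on $J$, the function $G(x,d)$ increases in $d$ and $G(x,d)/d$ decreases in $d$. Therefore $|\log[G(x,d)/G(x,d')]|\le|\log(d/d')|$.

Now take $d=y-x$ and $d'=y'-x'$. Shorten the longer of the two intervals to the length $d\wedge d'$, and then slide one interval onto the other. All intermediate intervals lie in $J$. Consequently,
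\[
\Big|\log\frac{G(x,d)}{G(x',d')}\Big|\le\Big|\log\frac d{d'}\Big|+C|x-x'| . \qquad\qed
\]

\subsubsection*{Proof of Lemma \ref{al:expand}}
\paragraph{1.}
On $\mathcal E$, the points $i/n$, $(i+w)/n$, $U_{(i)}$ and $U_{(i+w)}$ all lie in $J$. Apply Lemma \ref{al:ratio} with $(x,y)=(U_{(i)},U_{(i+w)})$ and $(x',y')=(i/n,(i+w)/n)$. Replacing $i/n$ by $q$ in the linear term costs at most $CM/n\le CM\epsilon_n^2$. This proves the bound for $\log R_i$.

By Lemma \ref{lem:factor},
\[
\frac{\hat m(q)}{R_i}=m(U_{(i)})+\bar v(U_{(i)},U_{(i+w)})-v(U_{(i)}).
\]
By Lemmas \ref{al:basic} and \ref{al:ratio}, this quantity differs from $m(q)$ by at most $C\{\epsilon_n+\Delta_i\wedge M^{-1}\}$. Both it and $m(q)$ are at least $c$, so their logarithms satisfy the same bound. This proves the second inequality.

\paragraph{2.}
Represent the uniform order statistics as $U_{(k)}=\Gamma_k/\Gamma_{n+1}$, where $\Gamma_k$ is the $k$th partial sum of independent standard exponentials. Then
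\[
\log\frac{n\Delta_i}{w}=\log\frac{\Gamma_{i+w}-\Gamma_i}{w}-\log\frac{\Gamma_{n+1}}{n}.
\]
The variable $\log(\Gamma_k/k)$ has mean in $[-1/k,0]$ and variance at most $2/k$. The left-hand side therefore has second moment at most $C/w$. Since $\E\Delta_i^2\le Cw^2/n^2$, the claim follows from (\ref{eq:dkw}) and $1/n\le1/w$.

\paragraph{3.}
For $0<t\le1$, we have $\Prob\{|\Gamma_w/w-1|>t\}\le2e^{-wt^2/8}$. A union bound over $i$ and the condition $(\log n)/w\to0$ give
\[
\max_i\Big|\log\frac{n\Delta_i}w\Big|=O_p\big(\sqrt{(\log n)/w}\big)=o_p(\sigma).
\]
In particular, $\max_i\Delta_i\le2w/n$ with probability approaching one. Hence $\max_i(\Delta_i\wedge M^{-1})=o_p(\sigma)$. Finally, $M\epsilon_n^2+\epsilon_n=\sigma\,O_p(n^{-1/2}+M^{-1})$, which is $o_p(\sigma)$. \qed

\subsubsection*{Proof of Lemma \ref{al:perturb}}
Take $c_0\le1$. Then $|\delta'|\le1/2$, so $\tau$ is an increasing diffeomorphism of $[0,1]$. It is the identity outside $J'$ and maps $J'$ onto itself.

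\paragraph{1.}
We have
\[
\Theta'=[(\log r)'\circ\tau]\,\tau'-(\log r)'+\delta''/\tau' .
\]
Lemma \ref{al:basic}.1 therefore gives $|\Theta|+|\Theta'|\le C\|\delta\|_*$. Write $v_\delta=v\circ\tau+(m\circ\tau)(e^\Theta-1)$, so that
\[
v_\delta'=(v'\circ\tau)\,\tau'+(m'\circ\tau)\,\tau'\,(e^\Theta-1)+(m\circ\tau)\,e^\Theta\,\Theta' .
\]
By Lemma \ref{al:basic}.2,
\[
\|v_\delta-v\|_\infty+\|v_\delta'-v'\circ\tau\|_\infty\le C\|\delta\|_* .
\]
Because $v$ is interior, $\lambda\le v_\delta'\le\Lambda$ when $c_0$ is small. Since $v_\delta$ agrees with $v$ near $0$ and $1$, it takes values in $[0,1]$. Thus $v_\delta\in\cV$.

\paragraph{2.}
From $b'=mr$,
\[
(b\circ\tau)'=(m\circ\tau)(r\circ\tau)\,\tau'=m_\delta\,r=(v_\delta-b\circ\tau)\,r .
\]
Hence $[H\cdot(b\circ\tau)]'=v_\delta h$. Integrating from zero gives (\ref{eq:bid}) for $v_\delta$.

\paragraph{3.}
A bid is distributed as $b(\tau(U))$ under $v_\delta$ and as $b(U)$ under $v$, and $b$ is injective. The divergence per bid is therefore that of $\tau(U)$ from $U$. The density of $\tau(U)$ at $\tau(u)$ is $1/\tau'(u)$, and $\int_0^1\delta'=0$. Thus the divergence per bid equals
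\[
-\int_0^1\log\tau'=\int_0^1[\delta'-\log(1+\delta')]\le\int_0^1\delta'^2 .
\]
The $n$ bids are independent, and supply is independent of them with a law that does not depend on $v$. \qed

\end{document}
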